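\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{{\bf a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\dto}{\dashrightarrow}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\begin{center}
{\large\bf Optimal regularisation of discrete Painlev\'e equations of type $A_l^{(1)}$}
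\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The 4-dimensional $A_5^{(1)}$ mapping of Carstea and Takenawa is lifted to a
pseudo-automorphism of a projective variety, fibred over $\PP^2$ by the
invariants, which is biregular outside two fibres. No choice of the variety
removes either exception. The same problem is solved for the autonomous
B\"acklund transformations of the Noumi--Yamada system of type $A_l^{(1)}$ for
every $l\geq4$. The largest open part of the base over which they can be made
biregular is the complement of explicit linear subspaces of codimension two.
For all parameters, autonomous or not, a B\"acklund transformation of these
systems is realised by isomorphisms of complete varieties if and only if it has
finite order.
\end{abstract}

\section{Introduction}

A second order Painlev\'e equation is governed by a family of rational surfaces,
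its spaces of initial conditions. These surfaces go back to Okamoto \cite{Ok},
and Sakai \cite{Sa} used them to classify the discrete equations. In this theory
all indeterminacy can be removed. Each step of a discrete equation is an
isomorphism of projective surfaces, and an autonomous equation is an
automorphism (see also \cite{Ma}).

In higher dimension one works with pseudo-isomorphisms, which are isomorphisms
only in codimension one. Carstea and Takenawa \cite[Theorem 4.1]{CT} lifted two
4-dimensional mappings to pseudo-automorphisms by blowing up $(\PP^1)^4$ sixteen
times. Such spaces have since been found for the Fuji--Suzuki--Tsuda and Garnier
systems \cite{T1,T2}, for an extension of $q$-Painlev\'e I \cite{STC}, and for
reductions of the discrete KdV equation in all dimensions \cite{DSW}. These
constructions do not tell us whether a better variety would give isomorphisms;
the two notions of a space of initial conditions are compared in \cite{AGS}.
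Negative answers are known for some pseudo-automorphisms of threefolds with
positive entropy \cite{BK,BCK,Ku1,Ku2}. On the integrable side, Favre and
Kuznetsova \cite[Theorem E]{FK} proved that a family of translations of abelian
varieties over a disc can always be made biregular. They suspect that this fails
over a surface.

In this paper we settle the question for the mapping
\begin{align}\label{map}
\varphi:\quad
\begin{aligned}
\bar q_1&=-q_1-p_2+aq_2^{-1}+b_1,&\qquad \bar p_1&=q_2,\\
\bar q_2&=-q_2-p_1+aq_1^{-1}+b_2,& \bar p_2&=q_1
\end{aligned}
\end{align}
of \cite{CT}. Its conserved quantities can be taken as
\begin{align}\label{inv}
\begin{aligned}
J_1&=(b_1-q_1-p_2)(b_2-q_2-p_1)(q_1p_1-a)(q_2p_2-a),\\
J_2&=\bigl(a(q_1+p_2)+q_1p_2(b_2-q_2-p_1)\bigr)
     \bigl(a(q_2+p_1)+q_2p_1(b_1-q_1-p_2)\bigr).
\end{aligned}
\end{align}
For $ab_1b_2\neq0$ we lift $\varphi$ to a pseudo-automorphism of a normal
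projective variety on which $(1:J_1:J_2)$ is a morphism to $\PP^2$, and on which
$\varphi$ is biregular outside the fibres over $(0:1:0)$ and $(0:0:1)$. Both
exceptions are unavoidable. Moreover, $\varphi$ is not birationally conjugate to
an automorphism of any complete variety (Theorem~\ref{thm:A5}). As $\varphi$ is
a translation on a family of abelian surfaces, this also gives an algebraic
example of the failure suspected in \cite{FK}, with fibres of dimension two.

The mapping $\varphi$ is a B\"acklund transformation of the Noumi--Yamada system
of type $A_5^{(1)}$ \cite{NY1,NY2}, and we in fact treat every B\"acklund
transformation of type $A_l^{(1)}$ with $l\geq4$. In the autonomous case we find
the exact open set of values of the invariants over which a given group of
transformations can be made biregular (Theorem~\ref{thm:main}; for odd $l$ the
construction assumes $b_1b_2\ne0$). For arbitrary parameters we show that
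isomorphisms of complete varieties exist only for transformations of finite
order (Theorem~\ref{thm:family}). The cases $l=2,3$ are the fourth and fifth
Painlev\'e equations, where Sakai's surfaces do give isomorphisms. So this
feature of Sakai's theory stops exactly at $l=3$.

We use two tools. The obstruction is read off from one invariant divisor at
infinity, on which the whole affine Weyl group multiplies a resultant by
explicit factors. The idea of restricting to an invariant divisor is taken from
\cite{BK,BCK}, where the contradiction comes from dynamical degrees; here it
comes from zeros and poles. The construction combines compactified Jacobians of
the spectral curves with the minimal model program. The Lax matrix and its
symmetries are those of the periodic dressing chain \cite{VS,Ad,Tk}, and the
description of B\"acklund transformations by Jacobians is known in closely
related forms \cite{KV,GV}. We include proofs of these facts because
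\eqref{map} has degenerate parameters.

Section 2 collects the birational geometry that we need. Section 3 computes the
dynamics at infinity, and Section 4 linearises the autonomous mappings. Section
5 constructs the optimal spaces of initial conditions. Section 6 treats the
non-autonomous case, and Section 7 lists what remains open.

\medskip\noindent{\it Notation}: Varieties are reduced and irreducible, and are
complex unless another ground field is named. A birational map and its action on
functions are denoted by the same letter. For $X\to\B$ and an open set
$U\subset\B$, the part of $X$ over $U$ is $X_U$.

\section{Regularisation and pseudo-isomorphisms}

\noindent{\it Models}\\
A birational map is an {\it isomorphism in codimension $k$} if it identifies
open sets whose complements have codimension greater than $k$. For $k=1$ it is a
{\it pseudo-isomorphism}. Let $V\dto\B$ be a dominant rational map and
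$U\subset\B$ a nonempty open set. A group of birational transformations of $V$
over $\B$ is {\it regularisable over $U$} if it acts by automorphisms on a
variety that is proper over $U$ and birational to $V$ over $\B$. By functorial
resolution \cite[Theorem 3.36]{Ko}, this variety can then be taken smooth.

\medskip\noindent{\it Invariant divisors}

\begin{lemma}\label{lem:extract}
Let $X$ be a variety over a field $\Bbbk$ of characteristic zero, and let $t$ be
an automorphism of the scheme $X$ lying over an automorphism of $\Bbbk$. Let $v$
be a $t$-invariant divisorial valuation of $\Bbbk(X)/\Bbbk$ with a centre on
$X$. Then the residue field of $v$ is the function field of a normal variety
$E$, proper over $X$, on which $t$ acts as an automorphism.
\end{lemma}

\begin{proof}
Blow up the centre of $v$, then its centre on the new variety, and so on. Each
centre is invariant, so $t$ lifts at each step. By Zariski's lemma
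\cite[Lemma 2.45]{KM}, after finitely many steps the local ring at the centre is
the valuation ring of $v$. Let $E$ be the normalisation of this centre.
\end{proof}

\begin{lemma}\label{lem:div}
Let $t$ be a pseudo-automorphism of a normal variety and $\eta\neq0$ a rational
function. The divisors $\dv t^n(\eta)$ all have the same number of components.
If $t(\eta)=\rho\eta$ and $t(\rho)=\rho$, then $\dv\rho=0$.
\end{lemma}

\begin{proof}
The map $t$ permutes the prime divisors, so it preserves the number of
components and their multiplicities. In the second case the multiplicities of
$\dv t^n(\eta)=\dv\eta+n\dv\rho$ are therefore bounded.
\end{proof}

\noindent{\it Minimal models}\\
We write $N^1(Y/U)$ for the space of real Cartier divisors modulo numerical
equivalence over $U$. We use the following results.
\begin{itemize}
\item[(M1)] A smooth variety, projective over $\B$, which has a good minimal
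model over a dense open subset of $\B$, has one over $\B$
\cite[Theorem 1.1]{HX}. That model is $\Q$-factorial and terminal, and its
canonical divisor is nef over $\B$.
\item[(M2)] Let $(X_1,\Delta)$ be a klt pair, projective over $\B$, with
$D=K_{X_1}+\Delta$ big over $\B$. It has a $\Q$-factorial log terminal model
$X_2$ and a log canonical model $X$ over $\B$ \cite[Theorem 1.2]{BCHM}. The maps
from $X_1$ extract no divisors, $X_2\to X$ is a birational morphism, and $D$ on
$X_2$ is the pull-back of a relatively ample divisor on $X$.
\end{itemize}
We also need two standard consequences of the negativity lemma
\cite[Lemma 3.39]{KM}. Let $Y,Y'$ be $\Q$-factorial, projective over $U$ and
birational over $U$, and let $p,q$ be the maps to $Y,Y'$ from a common
resolution.
\begin{itemize}
\item[(M3)] If $Y,Y'$ are terminal and $K_{Y'}$ is nef over $U$, then $Y'\dto Y$
contracts no divisor. Indeed $p^*K_Y\geq q^*K_{Y'}$, so every $p$-exceptional
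divisor is $q$-exceptional.
\item[(M4)] If $Y'\dto Y$ contracts no divisor, push-forward induces a
surjection $N^1(Y/U)\to N^1(Y'/U)$. Indeed $p^*D=q^*q_*p^*D$ whenever $D$ is
numerically trivial over $U$.
\end{itemize}

\begin{proposition}\label{prop:mmp}
Let $M\to\B$ be a morphism of projective varieties, with $\B$ smooth, which is
an abelian scheme over a dense open set. Let $\Gamma\subset G$ be groups of
birational transformations of $M$ over $\B$, and let $U\subset\B$ be open.
Suppose that a subgroup $\Gamma_0\subset\Gamma$ of finite index acts on $M_U$ by
automorphisms and fixes an ample class in $N^1(M_U/U)$. Then there is a normal
projective variety $X\to\B$, birational to $M$ over $\B$, such that $G$ acts on
$X$ by pseudo-automorphisms and $\Gamma$ acts on $X_U$ by automorphisms.
\end{proposition}

\begin{proof}
Apply (M1) to a resolution of $M$ to get a minimal model $X_1$ over $\B$. By
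(M3), $G$ acts on $X_1$ by pseudo-automorphisms.

We claim that $\Gamma$ acts on $N^1(X_{1,U}/U)$ through a finite group. Let
$Y\to M_U$ be the functorial resolution. It is a sequence of blow-ups with
invariant centres, so $\Gamma_0$ acts on $Y$ and fixes an ample class
$h\in N^1(Y/U)$. The nef cone ${\rm Nef}$ of $Y$ over $U$ is closed and contains
no line. Hence ${\rm Nef}\cap(h-{\rm Nef})$ is a compact invariant set with
nonempty interior. Since $\Gamma_0$ also preserves the lattice of integral
classes, it acts on $N^1(Y/U)$ through a finite group. By (M3) and (M4),
$N^1(X_{1,U}/U)$ is an equivariant quotient of $N^1(Y/U)$. The claim follows.

Choose $\gamma_1=1,\gamma_2,\dots,\gamma_r\in\Gamma$ representing this finite
group, and a very ample effective divisor $H$ on $X_1$. Put
$\Delta=\ve\sum_i\gamma_i^*H$, with $\ve>0$ rational and so small that
$(X_1,\Delta)$ is klt. The class of $D=K_{X_1}+\Delta$ in $N^1(X_{1,U}/U)$ is
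$\Gamma$-invariant. Also $D$ is the sum of the relatively ample divisor
$K_{X_1}+\ve H$ and of positive multiples of divisors that move without fixed
components. So $D$ is big over $\B$, and its multiples give an embedding over
$\B$ outside a set of codimension at least two. The models $X_2$ and $X$ of (M2)
are therefore isomorphic to $X_1$ in codimension one, and $G$ acts on them by
pseudo-automorphisms.

Let $\gamma\in\Gamma$. By (M4), $\gamma^*D-D$ is numerically trivial over $U$ on
$X_2$. The morphism $X_2\to X$ is birational, and $K_{X_2}+\Delta$ is trivial
over $X$. By the relative base point free theorem \cite[Theorem 3.24]{KM},
$\gamma^*D-D$ descends to a $\Q$-Cartier divisor on $X_U$, again numerically
trivial over $U$. Thus $D$ and $\gamma^*D$ are both ample over $U$ on $X_U$. As
$\gamma$ identifies their section algebras, it is an automorphism of $X_U$.
\end{proof}

\section{Symmetries and dynamics at infinity}

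From now on $N=l+1\geq5$ and $g=\lfloor l/2\rfloor\geq2$.

\medskip\noindent{\it The affine Weyl group}\\
Take variables $f_j,\alpha_j$ with $j\in\Z/N\Z$. The transformations
\begin{gather*}
s_i(\alpha_i)=-\alpha_i,\qquad s_i(\alpha_{i\pm1})=\alpha_{i\pm1}+\alpha_i,\qquad
s_i(f_{i\pm1})=f_{i\pm1}\pm\frac{\alpha_i}{f_i},\\
\pi(\alpha_j)=\alpha_{j+1},\qquad \pi(f_j)=f_{j+1},
\end{gather*}
where $s_i$ fixes the remaining variables, define an action of the extended
affine Weyl group $\tW=\langle\pi\rangle\ltimes W$ of type $A_l^{(1)}$, with
$W=\langle s_i\rangle$ \cite{NY1,NY2}. For odd $N$ put $b=\sum f_j$. For even
$N$ put $b=(b_1,b_2)$, where $b_1=f_0+f_2+\dots+f_{N-2}$ and
$b_2=f_1+f_3+\dots+f_{N-1}$.

Let $A$ be the space of parameters $\ba=(\alpha;b)$, and $\cV\to A$ the space of
all $(\alpha,f)$. Its fibres $V_\ba$ are affine spaces of dimension $2g$. The
generators, and hence all $w\in\tW$, restrict to birational maps
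$V_\ba\dto V_{w(\ba)}$ for every $\ba$. We call $\ba$ {\it autonomous} if
$\delta=\sum\alpha_j$ vanishes at $\ba$.

Define $\kappa_j$ for $j\in\Z$ by $\kappa_j-\kappa_{j+1}=\alpha_j$ and
$\kappa_1+\dots+\kappa_N=0$. Then $\kappa_{j+N}=\kappa_j-\delta$. Regard $s_i$
as the $N$-periodic permutation of $\Z$ exchanging $i$ and $i+1$, and $\pi$ as
$j\mapsto j+1$, taken modulo $\pi^N$. We have $w(\kappa_j)=\kappa_{w(j)}$ for
$w\in W$, and for all $w\in\tW$ when $\delta=0$. The translations
\[
t_\lambda:\ j\mapsto j+N\lambda_j,\qquad
\lambda\in\Lambda=\Bigl\{\lambda\in\Z^{\Z/N\Z}\ \Big|\ \sum\lambda_j=0\Bigr\},
\]
lie in $W$ and form a normal subgroup of finite index in $\tW$. So every
$w\in\tW$ has a power of the form $t_\lambda$.

\medskip\noindent{\it Continuants}\\
With a spectral parameter $z$, put
\begin{gather*}
M_j=\begin{bmatrix}f_j&1\\1&0\end{bmatrix},\qquad
D_j=\begin{bmatrix}1&0\\0&z-\kappa_j\end{bmatrix},\\
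\Pi_{i,j}=M_iD_{i+1}M_{i+1}\cdots D_jM_j=
\begin{bmatrix}Q_{i,j}&Q_{i,j-1}\\Q_{i+1,j}&Q_{i+1,j-1}\end{bmatrix}.
\end{gather*}
The polynomial $Q_{i,j}(z)$ is a sum over the matchings of the path
$i,i+1,\dots,j$. A matched edge $\{k-1,k\}$ contributes the factor $z-\kappa_k$,
and an unmatched vertex $k$ contributes $f_k$. In particular $Q_{i,i-1}=1$ and
\begin{equation}\label{rec}
Q_{i,j}=f_iQ_{i+1,j}+(z-\kappa_{i+1})Q_{i+2,j}
       =f_jQ_{i,j-1}+(z-\kappa_j)Q_{i,j-2}.
\end{equation}
For any constant $c$, the function $Q_{i,j}(c)$ is nonzero on every $V_\ba$,
because its term of highest degree is $f_i\cdots f_j$.

The reflection $s_k$ fixes $f_k$, $f_{k-1}f_k+z-\kappa_k$ and
$f_kf_{k+1}+z-\kappa_{k+1}$, which are three entries of $\Pi_{k-1,k+1}$. It also
fixes the determinant, hence the fourth entry. Therefore
\begin{equation}\label{fix}
s_k(\Pi_{i,j})=\Pi_{i,j}\qquad(i<k<j,\ \ j-i<N).
\end{equation}

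\noindent{\it A divisor at infinity}\\
As coordinates on $V_\ba$ take $f_1,\dots,f_{N-2}$, together with $f_0$ when $N$
is odd. Both $f_0$ and $f_1+f_{N-1}$ are affine functions of the coordinates
other than $f_1$. In the corresponding compactification $(\PP^1)^{2g}$, let
$B_\ba$ be the divisor $f_1=\infty$. On $B_\ba$ consider
\[
Q=Q_{2,N-2},\qquad Q^+=Q_{3,N-2}.
\]
For odd $N$, the polynomial $Q$ is monic of degree $g-1$ and $Q^+$ has degree
$g-2$. For even $N$ both have degree $g-1$ and $Q^+$ is monic. In either case
the pair has $N-3$ free coefficients.

By \eqref{rec}, the pair determines $f_2=Q(\kappa_3)/Q^+(\kappa_3)$, then
$Q_{4,N-2}$, then $f_3$, and so on. Hence these coefficients, together with
$f_0$ when $N$ is odd, are birational coordinates on $B_\ba$. In particular
\[
\eta=\prod_{Q(r)=0}Q^+(r)
\]
is a nonzero rational function on $B_\ba$. Let $\hat Q$ be $Q$ divided by its
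leading coefficient. Then $B_\ba$ is birational to an affine space which has the
$g-1$ coefficients of $\hat Q$ among its coordinates. In that space the
equations $\hat Q(c)=0$, for different $c$, define different hyperplanes.

\begin{proposition}\label{prop:boundary}
Every $w\in W$ is a local isomorphism at the generic point of $B_\ba$ and maps
$B_\ba$ birationally to $B_{w(\ba)}$. On these divisors $w(Q)=Q$. For
$\lambda\in\Lambda$,
\begin{equation}\label{mult}
\frac{t_\lambda(\eta)}{\eta}=
\prod_{\lambda_j<0}\ \prod_{k=1}^{-\lambda_j}\hat Q(\kappa_j+k\delta)\Bigg/
\prod_{\lambda_j>0}\ \prod_{k=0}^{\lambda_j-1}\hat Q(\kappa_j-k\delta),
\end{equation}
where $j$ runs through $3,\dots,N+2$.
\end{proposition}

\begin{proof}
The functions $1/f_1$ and $1/f_{N-1}$ vanish on $B_\ba$, and every other $f_i$
is a unit at its generic point. So each involution $s_i$ changes the coordinates
by functions regular at that point. This proves the first statement.

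On the divisors, $s_0,s_1,s_{N-1}$ fix $f_2,\dots,f_{N-2}$ and
$\kappa_3,\dots,\kappa_{N-2}$. So they fix $Q$ and $Q^+$. Next, $Q$ and $Q^+$
are the lower right entries of $\Pi_{1,N-1}$ and $\Pi_{2,N-1}$. By \eqref{fix},
$s_2,\dots,s_{N-2}$ fix $Q$, and $s_3,\dots,s_{N-2}$ fix $Q^+$. Finally
$s_2(Q^+)=Q^++(\alpha_2/f_2)Q_{4,N-2}$, and \eqref{rec} gives
\[
(z-\kappa_3)\,s_2(Q^+)=(z-\kappa_2)\,Q^++\frac{\alpha_2}{f_2}\,Q .
\]
Taking the product over the roots of $Q$, we obtain
\[
s_2(\eta)=\frac{\hat Q(\kappa_2)}{\hat Q(\kappa_3)}\,\eta,\qquad
s_i(\eta)=\eta\quad(i\neq2).
\]
Let $\mathcal J=\{j\in\Z\mid j\geq3\}$. We have shown that
\[
\frac{w(\eta)}{\eta}=
\prod_{j\in w(\mathcal J)\setminus\mathcal J}\hat Q(\kappa_j)\Bigg/
\prod_{j\in\mathcal J\setminus w(\mathcal J)}\hat Q(\kappa_j)
\]
holds for the generators of $W$. Both sides satisfy the cocycle rule
$c(ww')=c(w)\,w(c(w'))$, so it holds for all $w\in W$. For $w=t_\lambda$ it is
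\eqref{mult}.
\end{proof}

For an irreducible closed set $S\subset A$, put $\Bbbk=\C(S)$. Let $\cV_S$ be
the part of $\cV$ over $S$, and $B_S$ the divisor $f_1=\infty$ over $\Bbbk$. If
$\delta=0$ on $S$, put
\[
m_c(\lambda)=\sum_{1\leq j\leq N,\ \kappa_j=c}\lambda_j\qquad(c\in\Bbbk).
\]
In that case $t_\lambda$ acts trivially on $\Bbbk$, and \eqref{mult} becomes
\begin{equation}\label{rho}
t_\lambda(\eta)=\rho\,\eta,\qquad
\rho=\prod_c\hat Q(c)^{-m_c(\lambda)},\qquad t_\lambda(\rho)=\rho .
\end{equation}

\begin{proposition}\label{prop:obs}
Let $t=t_\lambda$ with $\lambda\neq0$, and let $E$ be a normal complete variety
over $\Bbbk$ birational to $B_S$.
\begin{itemize}
\item[(a)] If $\delta=0$ on $S$ and all $m_c(\lambda)$ vanish, then $t$ is the
identity on $\cV_S$.
\item[(b)] If $\delta=0$ on $S$ and some $m_c(\lambda)\neq0$, then $t$ is not a
pseudo-automorphism of $E$.
\item[(c)] If $\delta\neq0$ in $\Bbbk$, the number of components of
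$\dv t^n(\eta)$ on $E$ tends to infinity with $n$. In particular, if $t(S)=S$,
then $t$ is not a pseudo-automorphism of $E$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The vector $\lambda$ is a sum of vectors $e_i-e_j$ with $\kappa_i=\kappa_j$
on $S$. The translation by $e_i-e_j$ is a product of the reflections in the
roots $\kappa_i-\kappa_j$ and $\kappa_i-\kappa_j-\delta$. A reflection is the
identity on every fibre where its root vanishes, since it is conjugate to some
$s_k$.

(b) The function $\rho$ is transcendental over $\Bbbk$. As $E$ is normal and
complete, $\dv\rho\neq0$. Apply Lemma~\ref{lem:div}.

(c) All but finitely many of the hyperplanes $\hat Q(c)=0$ correspond to prime
divisors of $E$ along which $\eta$ is a unit. Apply \eqref{mult} to $n\lambda$.
The numerator contains $\hat Q(c)$ for at least $n$ different $c$. Only a
bounded number of these occur in the denominator, because
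$\kappa_i+k\delta=\kappa_j-k'\delta$ has only finitely many solutions with
$k,k'\geq0$. This proves the first assertion. The second follows from
Lemma~\ref{lem:div}.
\end{proof}

\section{Spectral curves and linearisation on the Jacobians}

In this section $\ba$ is autonomous. Put $A_j=D_jM_j$ and
\[
L=A_1A_2\cdots A_N=D_1\Pi_{1,N},\qquad P={\rm tr}\,L,\qquad
R=\det L=\prod_{j=1}^N(\kappa_j-z).
\]
By \eqref{fix} and the periodicity of $A_j$,
\begin{equation}\label{lax}
s_i(L)=L\quad(2\leq i\leq N-1),\qquad \pi(L)=A_1^{-1}LA_1 .
\end{equation}
Hence $P$ is invariant under $\tW$. It is the sum over matchings of the
$N$-cycle, with the weights of Section 3. Counting the matchings with at least
$g$ edges gives $P=P_0+h$, where $\deg h\leq g-1$ and
\[
P_0=bz^g\quad(N\text{ odd}),\qquad P_0=2z^{g+1}+b_1b_2z^g\quad(N\text{ even}).
\]
Let $\B=\PP^g$ be the space of ratios $(u:h)$, where $u$ is a scalar and $h$ is
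a polynomial of degree at most $g-1$. The conserved quantities define
\[
I:V_\ba\dto\B,\qquad f\mapsto(1:h).
\]
Let $\B_\infty$ be the hyperplane $u=0$. A matching in which $1$ and $N-1$ are
both unmatched also leaves $0$ unmatched. So $P/f_1^2$ restricts to $-f_0Q$ on
$B_\ba$, and
\begin{equation}\label{Ionb}
I|_{B_\ba}=(0:\hat Q).
\end{equation}
Thus $B_\ba$ dominates $\B_\infty$. The closure of the image of $I$ is
irreducible and strictly contains this hyperplane, so $I$ is dominant.

For the rest of the section assume $b_1b_2\neq0$ if $N$ is even. To
$(u:h)\in\B$ attach $P=uP_0+h$ and the curve
\begin{equation}\label{curve}
\mu^2-P\mu+u^2R=0,\qquad\text{that is,}\qquad (2\mu-P)^2=P^2-4u^2R .
\end{equation}
The right side is a section of $\cO(2g+2,2)$ on $\PP^1\times\B$. Let $\cC$ be
the double cover branched along it. Then $\cC\to\B$ is a flat projective family
of curves.

For $u\neq0$, the polynomial $P^2-4u^2R$ has degree exactly $2g+1$, so the fibre
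is integral and has one point $\infty$ over $z=\infty$. For $u=0$, the fibre is
reduced with two components, $\mu=0$ and $\mu=h$. The general fibre is smooth of
genus $g$. Indeed, varying the constant term of $h$ gives a pencil of affine
curves. Its general member is smooth away from the base points
$(z,\mu)=(\kappa_j,0)$ by Bertini's theorem, and at these points because
$P(\kappa_j)\neq0$.

Let $\mathrm{Jac}$ be the family of Jacobians of the smooth fibres. For such a
fibre $C$ we identify its Jacobian with $\Pic(C\setminus\{\infty\})$. Let
$\sigma_c$ be the class of the point $(c,0)$, for $c$ a root of $R$.

\begin{proposition}\label{prop:jac}
There is a birational map $\tau:V_\ba\dto\mathrm{Jac}$ over $\B$ under which
$t_\lambda$ becomes the translation by $-\sum_cm_c(\lambda)\sigma_c$.
\end{proposition}

\begin{proof}
Take a general point $f$, with $u=1$. Let $\cO$ be the coordinate ring of the
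smooth affine curve \eqref{curve}. Letting $\mu$ act as $L$ makes $\cF=\C[z]^2$
a torsion free $\cO$-module of rank one. Define $\tau(f)$ to be its class.

Let $e_2$ be the second basis vector. Then $\cF/\cO e_2\cong\C[z]/(L_{12})$,
with $\mu$ acting as $L_{11}$. So $\tau(f)$ is the class of the divisor
$\Xi=\{L_{12}=0,\ \mu=L_{11}\}$, which depends rationally on $f$. The entry
$L_{12}=Q_{1,N-1}$ has degree $g$, with leading coefficient $1$ for odd $N$ and
$b_2$ for even $N$. Thus $\Xi$ has degree $g$ and contains no fibre of $z$. On a
hyperelliptic curve such a divisor is the only effective divisor in its class.

Therefore $P$ and $\tau(f)$ determine $L_{12}$, and they determine $L_{11}$
modulo $L_{12}$. Now $L_{11}=Q_{1,N}$ has degree at most $g$ for odd $N$, and is
monic of degree $g+1$ for even $N$. So only a constant multiple of $L_{12}$ is
undetermined. It is fixed by $L_{11}(\kappa_1)=P(\kappa_1)$, since
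$L_{12}(\kappa_1)\neq0$. From $Q_{1,N}$ and $Q_{1,N-1}$ we recover
$f_N,\dots,f_1$ by \eqref{rec}. Hence $\tau$ is generically injective. Both
varieties have dimension $2g$, so $\tau$ is birational.

Now consider $\tau$ over all parameters in the orbit of $\ba$, for which the
family of curves is the same. By \eqref{lax}, $s_i(\tau)=\tau$ for
$2\leq i\leq N-1$. Also $A_1$ is an injective $\cO$-linear map $\pi(\cF)\to\cF$.
Its cokernel has length one and is killed by $z-\kappa_1$ and by $\mu$. Hence
$\pi(\tau)=\tau-\sigma_{\kappa_1}$. It follows that $s_1=\pi^{-1}s_2\pi$ also
fixes $\tau$.

So $T_1=\pi s_{N-1}\cdots s_1$ sends $\tau$ to $\tau-\sigma_{\kappa_1}$.
Conjugating, $T_j=\pi^{j-1}T_1\pi^{1-j}$ sends $\tau$ to
$\tau-\sigma_{\kappa_j}$. As a permutation, $T_j$ adds $N$ to the integers
congruent to $j$ and fixes the others. Thus $t_\lambda=\prod_jT_j^{\lambda_j}$,
and the proposition follows.
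\end{proof}

\section{Optimal spaces of initial conditions}

Let $\ba$ be autonomous and let $G_\ba\subset\tW$ be its stabiliser, which
contains all $t_\lambda$. For a root $c$ of $R$ put
\[
Z_c=\{(u:h)\in\B\mid u=0,\ h(c)=0\}.
\]
Since $g\geq2$, these are distinct hyperplanes of $\B_\infty$. For $w\in G_\ba$
choose a power $w^k=t_\lambda$ with $k\geq1$, and put
\[
Z(w)=\bigcup_{m_c(\lambda)\neq0}Z_c .
\]
This does not depend on $k$. For a subgroup $\Gamma\subset G_\ba$ let
$Z(\Gamma)$ be the union of the $Z(w)$, $w\in\Gamma$.

\begin{theorem}\label{thm:main}
Let $l\geq4$, let $\ba$ be autonomous, and let $\Gamma\subset G_\ba$ be a
subgroup. In {\rm(i)} and {\rm(ii)} assume $b_1b_2\neq0$ if $l$ is odd.
\begin{itemize}
\item[(i)] There is a normal projective variety $X$ birational to $V_\ba$, on
which $I$ is a morphism to $\PP^g$ and $G_\ba$ acts by pseudo-automorphisms,
such that $\Gamma$ acts by automorphisms on $X\setminus I^{-1}(Z(\Gamma))$.
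\item[(ii)] The group $\Gamma$ is regularisable over a nonempty open set
$U\subset\PP^g$ if and only if $U\cap Z(\Gamma)=\emptyset$.
\item[(iii)] An element $w\in G_\ba$ is birationally conjugate to an
automorphism of a complete variety if and only if $Z(w)=\emptyset$. This holds
if and only if $w$ has finite order on $V_\ba$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $U=\B\setminus Z(\Gamma)$. Let $n_c$ be the multiplicity of a root $c$
of $R$. The subscheme
\[
\Sigma_c=\{\mu=0,\ (z-c)^{n_c}=0\}\subset\cC
\]
is finite and flat of degree $n_c$ over $\B$. On a smooth fibre its class is
$n_c\sigma_c$.

We claim that $\Sigma_c$ is a relative Cartier divisor over $\B\setminus Z_c$.
Use the equation $\mu(P-\mu)=u^2R$. Where $u\neq0$, it shows that $\Sigma_c$ is
locally defined by $\mu$. Where $P(c)\neq0$, the function $P-\mu$ is a unit
along $\Sigma_c$, so $\Sigma_c$ is locally defined by $(z-c)^{n_c}$. These two
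open sets cover $\B\setminus Z_c$. Over a point of $\B_\infty\setminus Z_c$, the
divisor $\Sigma_c$ meets only the component $\mu=0$.

Let $\Gamma_0$ consist of the $t_\lambda\in\Gamma$ with
$\lambda\in N!\,\Lambda$. It has finite index in $\Gamma$. For
$t_\lambda\in\Gamma_0$,
\[
\cL_\lambda=\cO\Bigl(-\sum_{m_c(\lambda)\neq0}\frac{m_c(\lambda)}{n_c}\,\Sigma_c\Bigr)
\]
is a line bundle on $\cC_U$. Since $\sum_cm_c(\lambda)=0$, it has degree zero on
every component of every fibre.

Fix a relative polarisation of $\cC$. Consider the functor of semistable sheaves
on the fibres of $\cC\to\B$ with the Hilbert polynomial of the structure sheaf.
By Simpson's theorem \cite[Theorem 1.21]{Si}, it is universally corepresented by
a scheme $\cM$ projective over $\B$. Over the locus of smooth fibres $\cM$ is
$\mathrm{Jac}$. Let $M$ be the closure of $\mathrm{Jac}$ in $\cM$.

Tensoring with $\cL_\lambda$ does not change the Hilbert polynomial of any sheaf
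on a fibre, so it preserves semistability. It therefore gives an automorphism of
$\cM_U$, which preserves $M_U$. By Proposition~\ref{prop:jac} this automorphism
is $t_\lambda$.

Let $s\in U$. The line bundles on the reduced curve $\cC_s$ of degree zero on
each component form a connected algebraic group, and this group acts on $\cM_s$.
So $t_\lambda$ carries every curve in $\cM_s$ to an algebraically equivalent
curve. Hence $\Gamma_0$ fixes the class in $N^1(M_U/U)$ of any ample line bundle
on $\cM$. Now Proposition~\ref{prop:mmp} gives (i).

(ii) Sufficiency follows from (i). Conversely, let $\Gamma$ act by automorphisms
on a variety $X'$ proper over $U$, and suppose that $U$ meets $Z(\Gamma)$. Then
there are $t=t_\lambda\in\Gamma$ and $c$ with $m_c(\lambda)\neq0$ and
$U\cap Z_c\neq\emptyset$.

Let $v$ be the order of vanishing along $B_\ba$. It is $t$-invariant by
Proposition~\ref{prop:boundary}. By \eqref{Ionb}, its centre on $\B$ is the
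generic point of $\B_\infty$, which lies in $U$. So $v$ has a centre on $X'$.
Lemma~\ref{lem:extract} gives a normal variety $E$, birational to $B_\ba$, on
which $t$ is an automorphism. The map $E\to U\cap\B_\infty$ is proper and
dominant, hence surjective.

By \eqref{Ionb}, the function $\rho$ of \eqref{rho} is the pull-back of the
rational function $\prod_{c'}h(c')^{-m_{c'}(\lambda)}$ on $\B_\infty$. At a
general point of $U\cap Z_c$, this function or its inverse is regular and
vanishes. Hence $\rho$ has a zero or a pole along some divisor of $E$. This
contradicts Lemma~\ref{lem:div}.

(iii) Write $w^k=t_\lambda$. If $Z(w)=\emptyset$, then $w^k$ is the identity on
$V_\ba$ by Proposition~\ref{prop:obs}(a). A birational map of finite order $k$
is an automorphism of the closure of the image of
$(1,w,\dots,w^{k-1})$ in $(\PP^{2g})^k$. Conversely, let $w$ be an automorphism
of a complete variety. By Lemma~\ref{lem:extract}, $t_\lambda$ is then an
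automorphism of a normal complete variety birational to $B_\ba$. By
Proposition~\ref{prop:obs}(b), $Z(w)=\emptyset$.
\end{proof}

We now return to the two mappings of \cite{CT}.

\medskip\noindent{\it Case $A_2^{(1)}+A_2^{(1)}$}:\\
This mapping is $(x_1,x_2)\mapsto(\psi(x_2),\psi(x_1))$, where
$\psi(q,p)=(-q-p+aq^{-1}+b,\,q)$ is a QRT mapping. As $\psi$ is an automorphism
of a projective rational surface, the mapping is an automorphism of the square
of that surface. The product structure is already noted in \cite[\S7]{CT}.

\medskip\noindent{\it Case $A_5^{(1)}$}:

\begin{theorem}\label{thm:A5}
Let $\varphi$ be the mapping \eqref{map}, with $a\neq0$. Then $\varphi$ is not
birationally conjugate to an automorphism of any complete variety. If moreover
$b_1b_2\neq0$, the following hold.
\begin{itemize}
\item[(i)] The mapping $\varphi$ lifts to a pseudo-automorphism of a normal
projective variety on which $(1:J_1:J_2)$ is a morphism to $\PP^2$, and the lift
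is biregular outside the fibres over $(0:1:0)$ and $(0:0:1)$.
\item[(ii)] It lifts to an automorphism of a variety proper over a nonempty open
set $U\subset\PP^2$ if and only if $U$ contains neither of these points. That
variety can then be taken smooth and projective over $U$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $N=6$ and, as in \cite{CT},
\[
(f_0,\dots,f_5)=(b_1-q_1-p_2,\ q_2,\ p_2,\ b_2-q_2-p_1,\ q_1,\ p_1).
\]
Then $\varphi$ sends $(f_0,\dots,f_5)$ to
\[
\Bigl(f_2-\frac a{f_1},\ f_3+\frac a{f_4},\ f_4,\ f_5-\frac a{f_4},\
f_0+\frac a{f_1},\ f_1\Bigr).
\]
This is $s_1s_4\pi^2$ at the fixed autonomous parameter
$(\alpha_0,\dots,\alpha_5)=(0,-a,a,0,-a,a)$. Here
$\kappa_1=\kappa_3=\kappa_4=\kappa_6$ and $\kappa_2=\kappa_5=\kappa_1+a$.

The permutation $s_1s_4\pi^2$ acts by $1\mapsto3\mapsto4\mapsto6\mapsto7$ and
$2\mapsto5\mapsto8$. Hence $\varphi^{12}=t_\lambda$ with
$(\lambda_1,\dots,\lambda_6)=(-1,2,-1,-1,2,-1)$. So $m_{\kappa_1}=-4$,
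$m_{\kappa_2}=4$ and $Z(\varphi)=Z_{\kappa_1}\cup Z_{\kappa_2}$. The sum over
matchings gives
\begin{align*}
P(\kappa_1)&=f_0f_3(f_1f_2-a)(f_4f_5-a)=J_1,\\
P(\kappa_2)&=\bigl(f_2f_3f_4+a(f_2+f_4)\bigr)\bigl(f_5f_0f_1+a(f_5+f_1)\bigr)=J_2 .
\end{align*}
Thus $(1:J_1:J_2)$ is $I$ up to a linear change of coordinates on $\B$, and
$Z_{\kappa_1}=\{(0:0:1)\}$, $Z_{\kappa_2}=\{(0:1:0)\}$. Apply
Theorem~\ref{thm:main} to $\Gamma=\langle\varphi\rangle$, and use functorial
resolution for the last sentence.
\end{proof}

For $a=0$ the mapping is affine of order three. In terms of the invariants
$I_1,I_2$ of \cite{CT}, we have $J_2=I_2$ and $J_1=I_2-aI_1+a^2b_1b_2$.

\begin{remark}
The obstruction for $\varphi$ can be checked by hand. On $B_\ba$ put
$x=f_2f_3f_4$, $x'=x+a(f_2+f_4)$ and $m=f_3f_4+a$. Three iterations give
\[
\varphi^3:\ (f_2,f_3,f_4)\mapsto
\Bigl(\frac{x'}{m},\ \frac{m^2f_2}{f_4x'},\ \frac{f_3f_4^2}{m}\Bigr).
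\]
So $x=Q(\kappa_1)$ and $x'=Q(\kappa_2)$ are preserved, while
$\eta=f_3f_4^2/(f_2+f_4)$ is multiplied by $x/x'$. This agrees with
\eqref{rho}.
\end{remark}

\begin{remark}\label{rem:codim}
Let $Z(w)\neq\emptyset$, and let $X'$ be a normal complete variety birational to
$V_\ba$ on which $B_\ba$ is a divisor. Then $w$ is not an isomorphism in
codimension two on $X'$. Otherwise a power $t_\lambda$ of $w$ would be a
pseudo-automorphism of the normalisation of that divisor, contrary to
Proposition~\ref{prop:obs}(b). For $\varphi$ this applies to the variety of
\cite{CT}, where $B_\ba$ is created by the second blow-up, and to all its
further blow-ups.
\end{remark}

\section{Deautonomisation}

Let $w\in\tW$, and let $S\subset A$ be an irreducible closed set with $w(S)=S$.
For example, $S$ may be all of $A$, or the line along which a translation moves
the parameters. We say that $w$ is {\it realised by isomorphisms over $S$} if
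the function field of $\cV_S$ is that of a complete variety over $\C(S)$ on
which $w$ acts as an automorphism of schemes. This is the case if, as in Sakai's
theory, there is a proper family $X_\ba$ birational to the family $V_\ba$ such
that $w:X_\ba\to X_{w(\ba)}$ is an isomorphism for general $\ba\in S$.

\begin{theorem}\label{thm:family}
Let $l\geq4$. Then $w$ is realised by isomorphisms over $S$ if and only if it
has finite order on $\cV_S$. If $\delta$ is not identically zero on $S$, this
happens only when $w$ has finite order in $\tW$.
\end{theorem}

\begin{proof}
If $w$ has finite order, take the closure of the image of
$(1,w,\dots,w^{k-1})$ in a fibre product of relative projective spaces over $S$,
as before.

Conversely, let $w$ be realised by isomorphisms, and write $w^k=t_\lambda$. By
Proposition~\ref{prop:boundary}, the order of vanishing along $B_S$ is a
$t_\lambda$-invariant divisorial valuation. By Lemma~\ref{lem:extract},
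$t_\lambda$ is an automorphism of a normal complete variety over $\C(S)$
birational to $B_S$. Proposition~\ref{prop:obs} leaves two possibilities. Either
$\lambda=0$, or $\delta=0$ on $S$ and all $m_c(\lambda)$ vanish. In both cases
$w^k$ is the identity on $\cV_S$.
\end{proof}

In particular, the deautonomised mapping $s_1s_4\pi^2$ of \cite[\S5]{CT} cannot
be lifted to isomorphisms of any proper family.

One may also fix a single orbit $\ba_n=w^n(\ba)$ and choose a variety $X_n$
separately for each $n$, with no algebraic dependence on the parameters. Some
link between $X_n$ and the coordinates is then needed, since otherwise all $X_n$
could be copies of $X_0$. The next theorem shows that blowing up does not help,
whatever the number and the centres of the blow-ups.

\begin{theorem}\label{thm:orbit}
Let $l\geq4$, let $w\in\tW$ have infinite order, and let $\delta\neq0$ at $\ba$.
There is no sequence of complete varieties $X_n$ birational to $V_{\ba_n}$,
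$n\geq0$, such that every $f_j$ is a morphism $X_n\to\PP^1$ and every
$w:X_n\dto X_{n+1}$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose that such a sequence exists. Then all $w^n(f_j)$ are morphisms on $X_0$.
In particular $X_0$ dominates $(\PP^1)^{2g}$, so it contains the proper
transform of $B_\ba$. Let $E$ be a smooth projective variety with a birational
morphism to this divisor.

Write $t=w^k=t_\lambda$, where $\lambda\neq0$. For each $n$, the map $t^n$ gives
a birational morphism $e_n:E\to B_{t^n(\ba)}=(\PP^1)^{2g-1}$, and $t^n(\eta)$ is
the pull-back by $e_n$ of the function $\eta$ on the target. The degree of that
function is bounded independently of $n$. The number of divisors contracted by
$e_n$ is at most the Picard number of $E$. Hence the number of components of
$\dv t^n(\eta)$ on $E$ is bounded. This contradicts
Proposition~\ref{prop:obs}(c) for $S=\{\ba\}$.
\end{proof}

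\section{Concluding remarks}

The two mappings of \cite{CT} differ only by an exchange of two terms, and both
have quadratic degree growth. Yet the first is an automorphism of a projective
variety and the second is not birationally conjugate to one. For type
$A_l^{(1)}$ with $l\geq4$, the use of pseudo-isomorphisms is thus forced by the
equations themselves. In the autonomous case the obstruction lies exactly where
the spectral curve splits into two components and one of the points
$(\kappa_j,0)$ that enter the translation reaches their intersection.

Three points are not settled here. First, the variety in
Theorem~\ref{thm:main}(i) comes from the minimal model program, not from an
explicit list of blow-ups. It can be resolved equivariantly over
$\PP^g\setminus Z(\Gamma)$, but we do not know whether it can be made smooth
everywhere while keeping the action by pseudo-automorphisms. Second, for odd $l$
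and $b_1b_2=0$ the genus of the spectral curve drops, and we have proved only
the non-existence statements. Third, Remark~\ref{rem:codim} excludes
isomorphisms in codimension two only on varieties that contain $B_\ba$ as a
divisor.

\end{document}
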